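# The homology of partition algebras and partition monoids in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** East's presentations describe the generators and relations of the partition monoid, its singular ideal and the partition algebra. We compute the homology of all three in every degree. For the algebra $P_n(\delta)$, over any commutative ring and for any $\delta$, the homology agrees with that of the symmetric group through degree $2n-2$, and this range is sharp. At $\delta=0$ the remaining homology is governed by the loop space of the $n$-th filtration stage of $\Omega^\infty\Sigma^\infty S^2$. We obtain the Betti numbers over every field. For $P_4(0)$ in characteristic 2, their generating function is transcendental. We also find the sharp range for the Brauer algebras, answering a question of Boyd, Hepworth and Patzt.

## 1. Introduction

Let $\mathcal P_n$ be the partition monoid, $\mathfrak S_n$ its group of units, and $\mathrm{Sing}_n=\mathcal P_n\setminus\mathfrak S_n$. Write $\mathrm{fl}(\alpha,\beta)$ for the number of *floating* components, those confined to the middle row when the diagrams $\alpha,\beta$ are stacked. For a commutative ring $R$ and $\delta\in R$, the partition algebra $P_n(\delta)$ has basis $\mathcal P_n$ and product $\delta^{\mathrm{fl}(\alpha,\beta)}\alpha\beta$.

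The span of $\mathrm{Sing}_n$ is an ideal with quotient $R\mathfrak S_n$. So every $R\mathfrak S_n$-module, in particular the trivial module $\mathbf 1$, is a $P_n(\delta)$-module.

East [E1, E2] proved presentations for $\mathcal P_n$, $\mathrm{Sing}_n$ and $P_n(\delta)$. A presentation gives the first two steps of a free resolution. The later steps, the relations among relations, are measured by homology.

### Previous results

* Boyd, Hepworth and Patzt [BHP2] proved that $\operatorname{Tor}_i^{P_n(\delta)}(\mathbf 1,\mathbf 1)\cong H_i(\mathfrak S_n;R)$ if $\delta$ is invertible or $n\ge 2i+1$. Boyde [B1] extended the range to $i\le n-1$. I know of no computation beyond that range for non-invertible $\delta$ and $n\geq2$.
* For Brauer algebras the same isomorphism holds if $\delta$ is invertible or $n\ge2i+1$ [BHP1], and if $n$ is odd [B2]. The paper [BHP1] asks whether its range is sharp.
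* Boyd, Boyde, Randal-Williams and Sroka [BBRS] reduced the homology of even Temperley–Lieb algebras to a differential graded algebra (dga) of planar loops, and found a small model for it. They expected analogues for other diagram algebras.
* Steinebrunner [S1, S2] identified the classifying space of the infinite untwisted partition category with $\Omega^\infty\Sigma^\infty S^2$. This concerns the limit $n\to\infty$ of the monoids $\mathcal P_n$.

### New results

We first define a dga using only symmetric groups. Let $\mathcal S_n$ be the $R$-module spanned by the isomorphism classes of tuples $c=(U;o_0,\dots,o_q)$, where $|U|\le n$ and the $o_i$ are linear orders on the set $U$. We put $c=0$ if two consecutive orders agree. The element $c$ has *weight* $|U|$ and degree $2|U|+q$. With
$$dc=\sum_i(-1)^i(U;o_0,\dots,\widehat{o_i},\dots,o_q),\qquad 
\Delta c=\sum_{U=V\sqcup W}\ \sum_{i=0}^q (V;o_0,\dots,o_i)\otimes(W;o_i,\dots,o_q),$$
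where $dc=0$ if $q=0$, this is a dg coalgebra. As a complex, $\mathcal S_n=\bigoplus_{k\le n}C_*(\mathfrak S_k;R)[2k]$, where $[j]$ raises degrees by $j$. Let $\iota$ be the unique basis element of weight 1.

Let $\mathcal M_n(\delta)$ be the tensor algebra on symbols $\langle c\rangle$ of degree $|c|-1$, for the basis elements $c$ of positive weight. Its differential is
$$d\langle\iota\rangle=\delta,\qquad d\langle c\rangle=-\langle dc\rangle+\sum(-1)^{|c'|}\langle c'\rangle\langle c''\rangle\quad(c\ne\iota),$$
where $\sum c'\otimes c''$ is the reduced coproduct. For $\delta=0$ this is the cobar construction on $\mathcal S_n$. For general $\delta$ we still have $d^2=0$, because the contributions of $\iota\otimes c|_{U\setminus u}$ and $c|_{U\setminus u}\otimes\iota$ cancel for each $u\in U$.

Let $\Gamma^+X=\coprod_k E\mathfrak S_k\times_{\mathfrak S_k}X^k/\!\sim$ be the Barratt–Eccles construction [BE], in which coordinates equal to the base point are deleted. Let $\Gamma_n\subset\Gamma^+S^2\simeq\Omega^\infty\Sigma^\infty S^2$ be the image of the terms with $k\le n$.

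**Theorem A.** *Let $n\ge1$, and let $M$ and $N$ be right and left $R\mathfrak S_n$-modules. For every $\delta$ and every $i$,*
$$\operatorname{Tor}_i^{P_n(\delta)}(M,N)\cong \operatorname{Tor}_i^{R\mathfrak S_n}(M,N)\oplus H_{i-2n+1}\Big((M\otimes^{\mathbb L}_{R\mathfrak S_n}\mathrm{sgn})\otimes_R^{\mathbb L}\mathcal M_n(\delta)\otimes_R^{\mathbb L}(\mathrm{sgn}\otimes^{\mathbb L}_{R\mathfrak S_n}N)\Big).$$
*Moreover, $H_*(\mathcal M_n(0))\cong H_*(\Omega\Gamma_n;R)$.*

**Corollary B.** *Let $n\ge2$. The natural map $\operatorname{Tor}_i^{P_n(\delta)}(\mathbf 1,\mathbf 1)\to H_i(\mathfrak S_n;R)$ is an isomorphism for $i\le2n-2$, and has kernel $R/(2,\delta)$ for $i=2n-1$. If $R$ is a field of characteristic $p$, the map fails to be an isomorphism in some degree exactly when $\delta=0$, $p>0$ and $n\equiv0$ or $1\pmod p$.*

Over a field, Theorem A expresses the Betti numbers through those of symmetric groups and of $\Omega\Gamma_n$. Theorem 5.2 gives the latter explicitly, for all $n$ and all characteristics. One case is the following.

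**Theorem C.** *Over a field of characteristic 2, put $h=\frac{1+t^2}{(1-t)(1-t^3)}$. Then*
$$\sum_i\dim\operatorname{Tor}_i^{P_4(0)}(\mathbf 1,\mathbf 1)\,t^i=h+\frac{t^7h^2}{\displaystyle\prod_{i\ge2}(1-t^i)-t+t^2+t^4-\frac{t^8}{(1-t)(1-t^2)}-\frac{t^7}{(1-t^2)(1-t^3)}}.$$
*This series is transcendental over $\mathbb C(t)$.*

Finite-dimensional algebras with irrational Poincaré series have been constructed before [An]. Theorem C shows that they occur among the classical diagram algebras.

The homology of a monoid is that of its classifying space. For $\mathrm{Sing}_n$ we first adjoin an identity. Put $V_n=\mathbb Z^n/\mathbb Z(1,\dots,1)$.

**Theorem D.** *With integer coefficients, for $n\geq 1$,*
$$H_i(\mathcal P_n)\cong\bigoplus_{k=0}^{n-1}H_{i-2k}(\mathfrak S_k)\ \oplus\ H_{i-2n+1}(\mathfrak S_n;V_n).$$
*For $n\ge2$,*
$$H_i(\mathrm{Sing}_n)\cong\begin{cases}H_i(\mathcal P_n)&i<2n-2,\\ H_i(\mathcal P_{n-1})\oplus\mathbb Z^{(n-1)^2}&i=2n-2,\\ H_i(\mathcal P_{n-1})&i>2n-2.\end{cases}$$

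**Theorem E.** *Let $n\ge4$ be even. The natural map $\operatorname{Tor}_i^{\mathrm{Br}_n(\delta)}(\mathbf 1,\mathbf 1)\to H_i(\mathfrak S_n;R)$ for the Brauer algebra is an isomorphism for $i\le n-2$, and has kernel $R/(2,\delta)$ for $i=n-1$.*

The resolution in §2 is a variant of the Mayer–Vietoris complexes of Sroka and Boyde (see [B1]). The reduction in §3 is the analogue of the one in [BBRS]. The main step is the identification of the resulting dga in §4.

## 2. The partition category

Write $[a]=\{1,\dots,a\}$. Let $\Lambda(a,b)$ be the free $R$-module on the partition diagrams with $a$ upper and $b$ lower points. Diagrams compose from left to right, with a factor $\delta$ for each floating component. We also allow the rows to be labelled by arbitrary finite sets. The *rank* of a diagram is the number of blocks meeting both rows.

Fix $n\geq 1$ and put
$$\Lambda=\Lambda_n=\bigoplus_{0\le a,b\le n}\Lambda(a,b),\qquad e=1_0+\dots+1_{n-1}.$$
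Then $e\Lambda e=\Lambda_{n-1}$. The ideal $\Lambda e\Lambda$ is spanned by the diagrams of rank less than $n$, so
$$B:=\Lambda/\Lambda e\Lambda=R\mathfrak S_n.$$

Reflection of diagrams turns a left module $N$ into a right module $N'$. We write $\operatorname{Bar}(M,\Lambda,N)$ for the normalized bar complex. It is spanned by composable words $x[\alpha_1|\cdots|\alpha_p]y$, which are zero if some $\alpha_i$ is an identity. It computes $M\otimes_\Lambda^{\mathbb L}N$ when $M$ and $N$ are $R$-projective.

For a set $T$ with $|T|\le n$, let $F_T$ be the quotient of the left module $\Lambda(-,T)$ by the diagrams in which two points of $T$ share a block. Let $\tau_{ij}$ be the identity diagram with strands $i,j$ joined (East's $t_{ij}$). The $\tau_{ij}$ are commuting idempotents, and the submodule we divided by is $\sum\Lambda(-,T)\tau_{ij}$. Hence
$$F_T\cong\Lambda(-,T)\prod_{i<j}(1-\tau_{ij})$$
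is projective. Adding a lower singleton $u$ defines a map $F_T\to F_{T\cup\{u\}}$.

For a finite set $S$, let $\det S$ be the top exterior power of $R^S$. For $k\le n$ define
$$K^k_j=\bigoplus_{T\subseteq[k],\ |T|=k-j}F_T\otimes\det([k]\setminus T),$$
$$d(\alpha\otimes u_1\wedge\dots\wedge u_j)=\sum_i(-1)^{i-1}(\alpha\cup\{u_i\})\otimes u_1\wedge\cdots\widehat{u_i}\cdots\wedge u_j .$$
Let $\Delta_k$ be $\Lambda(-,k)$ modulo the diagrams of rank less than $k$. Thus $\Delta_n=B$.

**Lemma 2.1.** *The complex $K^k$ is a projective resolution of $\Delta_k$, equivariant for the right action of $\mathfrak S_k$ by relabelling. Its top term is $\Lambda(-,0)\otimes\mathrm{sgn}$.*

*Proof.* The basis of $F_T$ corresponds to the basis diagrams of $F_{[k]}$ in which every lower point outside $T$ is a singleton. So, over $R$, the complex is a direct sum indexed by the basis diagrams $\alpha$ of $F_{[k]}$. The summand for $\alpha$ is the augmented chain complex of the simplex on the lower singletons of $\alpha$. It is acyclic unless there are no such singletons. As the lower points lie in distinct blocks, this happens exactly when $\alpha$ has rank $k$. ∎

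**Lemma 2.2.** *Multiplication $\Lambda e\otimes^{\mathbb L}_{e\Lambda e}e\Lambda\to\Lambda e\Lambda$ is a quasi-isomorphism.*

*Proof.* Consider the left modules $X$ for which $\Lambda e\otimes^{\mathbb L}_{e\Lambda e}eX\to X$ is a quasi-isomorphism. This class is closed under extensions. It contains the summands of $\Lambda e$, and so by Lemma 2.1 it contains $\Delta_k$ for $k<n$.

Choose representatives $\gamma$ for the free left action of $\mathfrak S_k$ on the rank $k$ diagrams with $k$ upper points. Every diagram of rank $k$ is uniquely $\beta\gamma$, where $\beta$ has rank $k$ and $k$ lower points. So the rank filtration of $\Lambda e\Lambda$ has layers that are direct sums of copies of $\Delta_k$ with $k<n$. Hence $\Lambda e\Lambda$ is in the class. Finally, $e(\Lambda e\Lambda)=e\Lambda$. ∎

The next lemma uses only $R$-freeness and the conclusion of Lemma 2.2. We will apply it to other diagram categories in §6.

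**Lemma 2.3.** *Let $M$ and $N$ be $R$-free right and left $\Lambda$-modules.*

(a) *Naturally, $B\otimes_\Lambda^{\mathbb L}N\simeq\operatorname{cone}(1_n\Lambda e\otimes^{\mathbb L}_{e\Lambda e}eN\to1_nN)$.*

(b) *There is a natural quasi-isomorphism*
$$\rho:\frac{\operatorname{Bar}(M,\Lambda,N)}{\operatorname{Bar}(Me,e\Lambda e,eN)}\longrightarrow\operatorname{Bar}(M,\Lambda,B)\otimes_B\operatorname{Bar}(B,\Lambda,N).$$
*It sends a word $x[\alpha_1|\cdots|\alpha_p]y$ passing through the objects $m_0,\dots,m_p$ to*
$$\sum_{i:\,m_i=n}x[\alpha_1|\cdots|\alpha_i]1\otimes1[\alpha_{i+1}|\cdots|\alpha_p]y.$$

*Proof.* Part (a) follows from Lemma 2.2 and the sequence $0\to\Lambda e\Lambda\to\Lambda\to B\to0$.

The map $\rho$ is the usual diagonal of the bar complex followed by $\Lambda\to B$, so it is a chain map. For $M=N=\Lambda$, both sides have homology $B$ in degree 0, the left side by Lemma 2.2, and $\rho$ induces the identity. So (b) holds for projective $M$ and $N$. In general, replace $M$ and $N$ by projective resolutions. These split over $R$, so the homology of neither side changes. ∎

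## 3. Reduction to a dga

Let $\Lambda^+$ be the part of $\Lambda$ on the objects $1,\dots,n$. Each $a\ge1$ is a retract of $n$, for any $\delta$: use the diagram joining strand $a$ to the points $a,\dots,n$, and its reflection. So $\Lambda^+$ is Morita equivalent to $P_n(\delta)$, and we may compute Tor between $B$-modules over $\Lambda^+$.

Define a dga $D=D_n(\delta)$ as follows. In degree 0 it is $\Lambda(0,0)=R$. In degree $p\ge1$ it is spanned by the composable words $(\alpha_0|\cdots|\alpha_p)$ from 0 to 0 whose $p$ interior objects lie in $\{1,\dots,n\}$. Such a word is zero if it contains an identity. Put
$$d(\alpha_0|\cdots|\alpha_p)=\sum_{i=1}^p(-1)^{i-1}(\cdots|\alpha_{i-1}\alpha_i|\cdots),$$
$$(\alpha_0|\cdots|\alpha_p)(\beta_0|\cdots|\beta_q)=(\alpha_0|\cdots|\alpha_p\beta_0|\cdots|\beta_q).$$
As a complex, $D$ is the cone of $\operatorname{Bar}(\Lambda(0,-),\Lambda^+,\Lambda(-,0))\to R$. In particular, $H_0(D)=R/(\delta)$.

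**Proposition 3.1.** *In the derived category of $B$-bimodules,*
$$B\otimes^{\mathbb L}_{P_n(\delta)}B\simeq B\oplus(\mathrm{sgn}\otimes D\otimes\mathrm{sgn})[2n-1],$$
*where the left and right actions on the second summand are through the two sign factors.*

*Proof.* Put $K=K^n$ and consider the augmentation
$$\mu:\operatorname{Bar}(K',\Lambda^+,K)\longrightarrow K'\otimes_\Lambda K.$$
It is a map of complexes of $B$-bimodules. Its source computes $B\otimes^{\mathbb L}_{\Lambda^+}B$. Its target is quasi-isomorphic to $K'\otimes_\Lambda B=B$, since $B$ vanishes on the objects below $n$. The inclusion $R\mathfrak S_n\subset P_n(\delta)$ gives a section of $\mu$ in the derived category. So the source is $B\oplus\operatorname{cone}(\mu)[-1]$.

The cone of $\mu$ has a finite filtration whose layers are shifts of the cones of
$$\operatorname{Bar}(F_S',\Lambda^+,F_T)\to F_S'\otimes_\Lambda F_T\qquad(S,T\subseteq[n]).$$
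If $T\ne\emptyset$, then $F_T$ is a summand of $\Lambda1_a$ with $a\ge1$, so this map is a quasi-isomorphism. The same holds if $S\ne\emptyset$. The terms with $(S,T)\ne(\emptyset,\emptyset)$ therefore form an acyclic subcomplex of bimodules. The quotient is $(\mathrm{sgn}\otimes D\otimes\mathrm{sgn})[2n]$. ∎

**Proof of Theorem E.** Let $n=2m$. In this proof only, let $\Lambda$ be the Brauer category on the objects $0,2,\dots,n$. Zigzag diagrams make each nonzero object a retract of $n$. Put
$$K_j=\bigoplus_\pi\Lambda\big(-,[n]\setminus\textstyle\bigcup\pi\big)\otimes\det\pi,$$
where $\pi$ runs over the sets of $j$ disjoint pairs in $[n]$. The differential is the alternating sum of the maps that insert one pair of $\pi$ as a lower block.

As in Lemma 2.1, $K$ is an equivariant projective resolution of $B$, since the summand belonging to a diagram is the augmented simplex on its lower pairs. Only the top term $K_m=\Lambda(-,0)\otimes W$ involves the object 0. Here $W$ is induced from the character of $\mathfrak S_2\wr\mathfrak S_m$ given by the sign of $\mathfrak S_m$.

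The proof of Proposition 3.1 now gives
$$B\otimes^{\mathbb L}_{\mathrm{Br}_n(\delta)}B\simeq B\oplus(W\otimes D^{\mathrm{Br}}\otimes W)[n-1],$$
where $D^{\mathrm{Br}}$ is defined like $D$ using Brauer diagrams. We have $H_0(D^{\mathrm{Br}})=R/(\delta)$, and $H_0(\mathfrak S_n;W)=R/(2)$ since $m\ge2$. Take derived tensor products with $\mathbf 1$ on both sides. ∎

## 4. Identification of the dga

### 4.1 A map of coalgebras

In §§4.1 and 4.2 we take $\delta=0$. The nonempty diagrams then span an ideal of $\Lambda$. The quotient is a module $L=R$ supported at the object 0. Put $C_n=\operatorname{Bar}(L',\Lambda_n,L)$.

The complex $C_n$ is spanned by words from 0 to 0. It is a dg coalgebra, whose coproduct cuts a word at each occurrence of the object 0. Cutting at all interior occurrences at once identifies $C_n$ with the bar construction of the augmented dga $D_n(0)$.

Let $c=(U;o_0,\dots,o_q)$ with $|U|\le n$. A *schedule* for $c$ is an ordering $w$ of the symbols $r_1,\dots,r_q$ and $u^+,u^-$ ($u\in U$) in which $r_1,\dots,r_q$ occur in order and each $u^+$ precedes $u^-$. Its sign is taken relative to $r_1\cdots r_q\prod_u(u^+u^-)$. This does not depend on the order of the factors $u^+u^-$.

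Read $w$ from left to right, starting with no strands and with current order $o_0$:

* $u^+$ creates the strand $u$;
* $u^-$ ends the strand $u$;
* $r_i$ changes the current order to $o_i$.

At each moment, number the live strands by the current order. The $j$-th symbol then gives a diagram $\gamma_j$. It joins the old and new positions of each continuing strand, and has a singleton for a created or ended strand. Define
$$\theta(c)=\sum_w\operatorname{sgn}(w)\,[\gamma_1|\cdots|\gamma_{2|U|+q}]\in C_n.$$
If $o_{i-1}=o_i$, every term contains an identity, so $\theta$ is well defined.

**Lemma 4.1.** *The map $\theta:\mathcal S_n\to C_n$ is a map of dg coalgebras.*

*Proof.* Compute the differential in the unnormalized bar complex and then normalize. The $j$-th inner face has sign $(-1)^j$ and multiplies the diagrams of two adjacent symbols. There are three cases.

1. The symbols are $u^+u^-$. The product is $\delta$ times an identity, hence zero.
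2. The symbols are $r_ir_{i+1}$. Merging them gives a schedule $w'$ for the $i$-th face of $c$, with $(-1)^j\operatorname{sgn}w=(-1)^i\operatorname{sgn}w'$. Each such $w'$ arises once.
3. Otherwise, interchanging the symbols gives a schedule of opposite sign with the same product. These terms cancel in pairs.

The first outer face vanishes unless $w$ begins with $r_1$, and the last vanishes unless $w$ ends with $r_q$. They give faces $0$ and $q$ of $c$, with signs $1$ and $(-1)^q$. Hence $d\theta=\theta d$.

Cutting a schedule at a moment with no live strands amounts to choosing a decomposition $U=V\sqcup W$, an index $i$, and schedules for $(V;o_0,\dots,o_i)$ and $(W;o_i,\dots,o_q)$. The signs multiply, so $\theta$ preserves coproducts. ∎

### 4.2 The map is a quasi-isomorphism

**Proposition 4.2.** *The map $\theta:\mathcal S_n\to C_n$ is a quasi-isomorphism.*

*Proof.* For $n=0$ both sides are $R$. By induction it suffices to treat $\mathcal S_n/\mathcal S_{n-1}\to C_n/C_{n-1}$. Put
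$$X=\operatorname{Bar}(B,\Lambda,L),\qquad X'=\operatorname{Bar}(L',\Lambda,B).$$
These are complexes of free $B$-modules. By Lemma 2.3(b), it suffices to prove that $\rho\theta:\mathcal S_n/\mathcal S_{n-1}\to X'\otimes_BX$ is a quasi-isomorphism.

*Step 1: the homology of $X$.* Put $K=K^n$. Since $F_T'\otimes_\Lambda L=0$ for $T\ne\emptyset$,
$$X\simeq K'\otimes_\Lambda L=\mathrm{sgn}[n].\tag{1}$$
For distinct $u_1,\dots,u_j\in[n]$, let $[u_1^-|\cdots|u_j^-]$ be the word that starts with $n$ strands in their natural order and ends these strands in turn. We claim that $H_n(X)$ is generated by
$$z=\sum_{\pi\in\mathfrak S_n}\operatorname{sgn}(\pi)\,[\pi(1)^-|\cdots|\pi(n)^-].$$

Define $\widetilde K$ like $K'$, with $\Lambda(T,-)$ in place of $F'_T$. Map it to $\operatorname{Bar}(B,\Lambda,\Lambda)$ by
$$1_T\otimes u_1\wedge\dots\wedge u_j\longmapsto(-1)^j\sum_{\pi\in\mathfrak S_j}\operatorname{sgn}(\pi)\,1[u^-_{\pi(1)}|\cdots|u^-_{\pi(j)}]1_T.$$
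This is a chain map: the first face is zero, the inner faces cancel in pairs, and the last face gives the differential of $\widetilde K$.

Both this map and the quotient map $\widetilde K\to K'$ lift the same augmentation to $B$. Since $\widetilde K$ consists of projectives, they agree up to homotopy under the equivalence $\operatorname{Bar}(B,\Lambda,\Lambda)\simeq K'$. The quotient map becomes an isomorphism after applying $-\otimes_\Lambda L$. This proves the claim. By symmetry, the reflection $z'$ generates the homology of $X'$.

*Step 2: an equivariant lift.* Let $E$ be the normalized complex of tuples of linear orders on the labelled set $[n]$. It is a free $R\mathfrak S_n$-resolution of $R$, and $E_{\mathfrak S_n}[2n]=\mathcal S_n/\mathcal S_{n-1}$.

Suppose all $n$ strands are alive at moment $i$ of a schedule. Let $g_i$ be the permutation diagram taking the position of each strand to its label. Define $\lambda:E[2n]\to X'\otimes_RX$ by
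$$\lambda(o_0,\dots,o_q)=\sum_w\sum_i\operatorname{sgn}(w)\,[\gamma_1|\cdots|\gamma_i]g_i\otimes g_i^{-1}[\gamma_{i+1}|\cdots|\gamma_{2n+q}],$$
where $i$ runs over these moments.

We check that $\lambda$ is a chain map. Faces away from the cut behave exactly as in Lemma 4.1, since they do not change the state at the cut. A face at the cut vanishes unless the adjacent moment also has $n$ live strands. If moments $i$ and $i+1$ both do, then $\gamma_{i+1}=g_ig_{i+1}^{-1}$, and the two faces that absorb $\gamma_{i+1}$ cancel.

Relabelling by $g\in\mathfrak S_n$ replaces each $g_i$ by $g_ig$. So $\lambda$ is equivariant for the action $x\otimes y\mapsto xg\otimes g^{-1}y$. On coinvariants it induces $\rho\theta$.

*Step 3: conclusion.* The source and target of $\lambda$ both have homology $R$, concentrated in degree $2n$. Take $q=0$ and the natural order. A schedule then contributes only if every creation precedes every ending, and the sum is $\pm z'\otimes z$. By Step 1, $\lambda$ is a quasi-isomorphism.

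Both sides are bounded-below complexes of free $R\mathfrak S_n$-modules. So $\lambda$ is an equivariant homotopy equivalence, and $\rho\theta$ is a quasi-isomorphism. ∎

### 4.3 Arbitrary parameter

Define an algebra map $\Theta:\mathcal M_n(\delta)\to D_n(\delta)$ by sending $\langle c\rangle$ to the sum of those terms of $\theta(c)$ with no interior object 0.

**Proposition 4.3.** *For every $\delta$, the map $\Theta$ is a quasi-isomorphism of dgas.*

*Proof.* For $\delta=0$, it is the composite
$$\operatorname{Cobar}\mathcal S_n\to\operatorname{Cobar}\operatorname{Bar}D_n(0)\to D_n(0).$$
The second map is the standard bar–cobar quasi-isomorphism [HMS]. The first is a quasi-isomorphism by Proposition 4.2, since both coalgebras are $R$-free, equal to $R$ in degree 0, and zero in degree 1.

For general $\delta$, the only new terms in $d\Theta\langle c\rangle$ come from adjacent symbols $u^+u^-$, whose product is $\delta1_m$ for some $m$. If $m\ge1$, the resulting word is zero. If $m=0$, the absence of interior zeros forces the whole schedule to be $u^+u^-$. Then $c=\iota$, and $d\Theta\langle\iota\rangle=\delta$ as required. So $\Theta$ is a dga map.

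Give a word in $D_n(\delta)$ weight equal to the number of connected components of its stacked diagram. The map $\Theta$ preserves weight. On both sides, the differential is that for $\delta=0$ plus terms that lower weight. The weight filtrations are exhaustive and bounded below, and $\Theta$ is a quasi-isomorphism on the associated graded complexes. ∎

**Proof of Theorem A.** Apply $M\otimes_B^{\mathbb L}-\otimes_B^{\mathbb L}N$ to Proposition 3.1 and use Proposition 4.3. This gives the formula for Tor.

For the last assertion take $S^2=\Delta^2/\partial\Delta^2$, whose 2-simplex $\sigma$ is a primitive cycle. Regard the simplices of $E\mathfrak S_k$ as tuples of linear orders. Send $(U;o_0,\dots,o_q)$ to the Eilenberg–Zilber shuffle product of $(o_0,\dots,o_q)$ with $\sigma^{\otimes U}$, in the normalized chains $N_*\Gamma_n$.

This is well defined because the shuffle product is symmetric and $\sigma$ has even degree. It is a coalgebra map because the shuffle product is one [EM, §17] and $\sigma$ is primitive. On the quotients
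$$\Gamma_k/\Gamma_{k-1}=(E\mathfrak S_k)_+\wedge_{\mathfrak S_k}(S^2)^{\wedge k}$$
it is a quasi-isomorphism by the Eilenberg–Zilber theorem. So $\mathcal S_n\simeq N_*\Gamma_n$ as dg coalgebras.

The simplicial set $\Gamma_n$ has trivial 1-skeleton. Adams's theorem [Ad] therefore gives $H_*(\operatorname{Cobar}\mathcal S_n)\cong H_*(\Omega\Gamma_n;R)$. ∎

## 5. Betti numbers

Let $\Bbbk$ be a field of characteristic $p$. We use the following classical facts [CLM, Part I, §§1 and 4].

For $r\ge1$, the algebra $H_*(\Gamma^+S^r;\Bbbk)$ is free graded-commutative, which means polynomial if $p=2$. If $p=0$, its only generator is the fundamental class $\iota_r$, of weight 1. If $p>0$, its generators are $\iota_r$ and the admissible Dyer–Lashof classes $Q^I\iota_r$ with $e(I)+b(I)>r$, in the notation of [CLM]. The class $Q^I\iota_r$ has weight $p^{\mathrm{length}(I)}$. The homology of the $n$-th filtration stage has as a basis the monomials of weight at most $n$. Dyer–Lashof operations commute, up to sign, with homology suspension.

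**Proof of Corollary B.** The second summand in Theorem A vanishes for $i\le2n-2$. For $i=2n-1$ it is $R/(2)\otimes R/(\delta)\otimes R/(2)$.

Now work over a field. If $\delta\ne0$, then $1$ is a boundary in $\mathcal M_n(\delta)$, which is therefore acyclic. If $\delta=0$, the second summand is nonzero in some degree exactly when $H_*(\mathfrak S_n;\mathrm{sgn})\ne0$. Up to a shift, this is the weight $n$ part of $H_*(\Gamma^+S^1;\Bbbk)$.

That part is zero for $p=0$ and nonzero for $p=2$. For odd $p$, we have $\iota_1^2=0$, all other generators have weight divisible by $p$, and $\beta Q^1\iota_1$ is a polynomial generator of weight $p$. So the part is nonzero exactly when $n\equiv0,1\pmod p$. ∎

Call a class *even* if its degree is even or $p=2$, and *odd* otherwise.

**Lemma 5.1.** *Put $H=H^*(\Gamma_n;\Bbbk)$. Take the tensor product of a divided power algebra for each even generator of $H_*(\Gamma^+S^2)$ and an exterior algebra for each odd generator. Then $H$ is the quotient of this algebra by its part of weight greater than $n$. Moreover, $H_*(\Omega\Gamma_n;\Bbbk)$ is dual to $\operatorname{Tor}^H(\Bbbk,\Bbbk)$, graded by internal degree minus homological degree.*

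*Proof.* Use normalized singular chains on simplices whose 1-skeleton maps to the base point. Since $\Gamma^+S^2$ is a monoid with $\Gamma_a\Gamma_b\subseteq\Gamma_{a+b}$, these chains form a filtered dg bialgebra.

A generator $g=Q^I\iota_2$ of weight $w$ is, up to sign, the suspension of $Q^I\iota_1$. The natural map $\Sigma\Gamma^+S^1\to\Gamma^+S^2$ preserves filtration. So $g$ is in the image of a map $\Sigma Z\to\Gamma_w$ with $Z$ connected. In the Kan suspension of a reduced simplicial model of $Z$, every chain of positive degree is primitive, since all proper front faces collapse to the base point. Hence $g$ is represented by a primitive cycle $x_g$ on $\Gamma_w$.

Order the generators. Consider the ordered monomials in the $x_g$ of weight at most $n$, with exponent at most 1 on the odd generators. They are cycles representing a basis of $H_*(\Gamma_n)$. They span a subcoalgebra, whose coproduct is given by the binomial formula. The dual of this subcoalgebra is the algebra described in the statement. Its cobar construction computes $H_*(\Omega\Gamma_n)$ by Adams's theorem, and is dual to the bar construction of $H$, since all degrees are finite-dimensional. ∎

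For $p>0$, the divided power algebra on $g$ is $\bigotimes_{j\ge0}\Bbbk[y_j]/(y_j^p)$, where $y_j$ has $p^j$ times the degree and weight of $g$. For $p=0$ it is polynomial. Let $Y$ be the set of all the resulting algebra generators, including the odd ones, that have weight at most $n$. Then
$$H=\Big(\bigotimes_{y\in Y}S_y\Big)\Big/(\text{weight}>n),$$
where:

* $S_y$ is exterior if $y$ is odd;
* $S_y=\Bbbk[y]/(y^p)$ if $y$ is even, $p>0$ and $(p-1)\operatorname{wt}y\le n$;
* $S_y=\Bbbk[y]$ otherwise. In this case any relation $y^p=0$ already follows from the weight bound.

Let $X_y=S_y\otimes W_y$ be the Cartan–Tate dga resolution of $\Bbbk$ over $S_y$ [T]. It uses variables $a,b$ of weight 0, with $|a|=|y|-1$ and $|b|=p|y|-2$. Its differential raises degree by 1. It has a basis consisting of $1$ and the pairs $\xi,d\xi$ in the following table. Here $\operatorname{Div}$ denotes a divided power algebra, and the *step* is $s(\xi)=\operatorname{wt}(d\xi)-\operatorname{wt}(\xi)$.

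| $S_y$ | $W_y$ | $\xi$ | $d\xi$ | $s(\xi)$ |
|---|---|---|---|---|
| $\bigwedge(y)$ | $\operatorname{Div}(a)$ | $a^{(j)}$, $j\ge1$ | $ya^{(j-1)}$ | $\operatorname{wt}y$ |
| $\Bbbk[y]$ | $\bigwedge(a)$ | $y^ra$, $r\ge0$ | $y^{r+1}$ | $\operatorname{wt}y$ |
| $\Bbbk[y]/(y^p)$ | $\bigwedge(a)\otimes\operatorname{Div}(b)$ | $y^rab^{(j)}$, $0\le r\le p-2$, $j\geq0$ | $y^{r+1}b^{(j)}$ | $\operatorname{wt}y$ |
| | | $b^{(j)}$, $j\ge1$ | $y^{p-1}ab^{(j-1)}$ | $(p-1)\operatorname{wt}y$ |

Totally order the elements $\xi$, over all $y\in Y$, so that the step is weakly increasing. Let $\mathcal V$ be the set of monomials $v=\xi_0\eta_1\cdots\eta_r$, with $r\geq0$, such that:

* $\xi_0<\xi_1<\dots<\xi_r$ belong to distinct elements of $Y$;
* $\eta_i\in\{\xi_i,d\xi_i\}$ for each $i\ge1$;
* $n-s(\xi_0)<\operatorname{wt}v\le n$.

**Theorem 5.2.** *Let $W_y(t)$ be the Hilbert series of $W_y$. For all $n\ge1$ and all $p$,*
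$$\Pi_n(t):=\sum_i\dim H_i(\Omega\Gamma_n;\Bbbk)\,t^i=\frac{\prod_{y\in Y}W_y(t)}{1-\sum_{v\in\mathcal V}t^{|v|-1}}.$$

For example, if $p=0$ or $p>n$, this is $(1+t)/(1-t^{2n})$.

*Proof.* Consider the dga
$$\overline X=\Big(\bigotimes_yX_y\Big)\Big/(\text{weight}>n)=H\otimes\bigotimes_yW_y.$$
As a complex, it is the direct sum of $\Bbbk$ and one truncated cube for each choice of $\xi_0<\dots<\xi_r$ from distinct elements of $Y$.

Filter such a cube so that only the differential $\xi_0\mapsto d\xi_0$ remains. The surviving monomials are exactly those in $\mathcal V$. They are cycles in $\overline X$, because every term of the differential raises weight by at least $s(\xi_0)$. Thus $\{1\}\cup\mathcal V$ represents a basis of $H_*(\overline X)$.

Every step is at most $n$, so each $v\in\mathcal V$ has positive weight. By the table, a factor $\xi$ or $d\xi$ of positive weight has weight at least $s(\xi)$. So $\operatorname{wt}v\ge s(\xi_0)$. Adding this to $\operatorname{wt}v>n-s(\xi_0)$ gives $2\operatorname{wt}v>n$. Therefore the product of any two elements of $\mathcal V$ is zero in $\overline X$.

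We can now use Golod's construction [G]. Let $T$ be the tensor algebra on symbols $\bar v$ of degree $|v|-1$, for $v\in\mathcal V$. Make $\overline X\otimes T$ a dg $\overline X$-module by
$$d(1\otimes\bar v_1\cdots\bar v_m)=v_1\otimes\bar v_2\cdots\bar v_m.$$
We have $d^2=0$ because $dv_1=0$ and $v_1v_2=0$.

Filter by the word length $m$. The first page is $(\Bbbk\oplus\Bbbk\mathcal V)\otimes T$, and its differential maps $\Bbbk\otimes T_m$ isomorphically onto $\Bbbk\mathcal V\otimes T_{m-1}$ for $m\geq1$. So $\overline X\otimes T$ is a free $H$-resolution of $\Bbbk$. It is minimal, since every term of the differential raises weight. Hence $\operatorname{Tor}^H(\Bbbk,\Bbbk)\cong(\bigotimes_yW_y)\otimes T$, and Lemma 5.1 finishes the proof. ∎

**Proof of Theorem C.** Let $p=2$. In lower-index notation, the elements of $Y$ of weight $2^l$ correspond to the classes $Q_{i_1}\cdots Q_{i_l}\iota_2$ with $0\le i_1\le\dots\le i_l$. Their degrees are $2^{l+1}+i_1+2i_2+\dots+2^{l-1}i_l$.

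Put $x_y=t^{|y|-1}$. Then $W_y(t)=1/(1-x_y)$. The elements $\xi$ belonging to $y$ have weight 0, step $\operatorname{wt}y$, and generating function $x_y/(1-x_y)$. Order $Y$ by weight, and order the $\xi$ compatibly. Group the elements of $\mathcal V$ by the generator $y_0$ belonging to $\xi_0$ and by the set $Z$ of generators that contribute a factor $d\xi$. Theorem 5.2 becomes
$$\frac1{\Pi_n}=\prod_{y}(1-x_y)-t^{-1}\sum_{y_0}x_{y_0}\prod_{y<y_0}(1-x_y)\sum_Z\prod_{z\in Z}tx_z,\tag{2}$$
where $Z\subseteq\{y>y_0\}$ and $n-\operatorname{wt}y_0<\operatorname{wt}Z\le n$.

Take $n=4$. Let $Y_1$ consist of the generators of weight 1 or 2, for which $x_y=t,t^3,t^4,t^5,\dots$. Let $Y_2$ consist of those of weight 4, so that
$$\sum_{z\in Y_2}x_z=\frac{t^7}{(1-t^2)(1-t^3)}.$$
Let $e_j$ be the elementary symmetric functions of the $x_y$ with $y\in Y_1$, and put $\Phi=\prod_{y\in Y_1}(1-x_y)$. The allowed sets $Z$ are the singletons in $Y_2$ and the pairs in $Y_1$ that lie above $y_0$.

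The singletons contribute to the subtracted term in (2) the telescoping sum
$$\sum_{z\in Y_2}x_z\Big(1-\prod_{y<z}(1-x_y)\Big)=\sum_{z\in Y_2}x_z-\Phi+\prod_{y\in Y}(1-x_y).$$
The pairs contribute $t(e_3-e_4+e_5-\cdots)=t(1-e_1+e_2-\Phi)$. Therefore
$$1/\Pi_4=(1+t)\Phi-t(1-e_1+e_2)-\sum_{z\in Y_2}x_z.$$
Now
$$(1+t)\Phi=\prod_{i\ge2}(1-t^i),\qquad 1-e_1+e_2=1-t-t^3+\frac{t^7}{(1-t)(1-t^2)}.$$
So $1/\Pi_4$ is the denominator in Theorem C.

The series $h$ is the Poincaré series of $H_*(\mathfrak S_4;\mathbb F_2)$, and $\mathrm{sgn}=\mathbf 1$ in characteristic 2. Theorem A therefore gives the series $h+t^7h^2\Pi_4$. If this were algebraic, Euler's product $\prod_{i\ge1}(1-t^i)$ would be algebraic. That is impossible, since the unit circle is its natural boundary. ∎

## 6. The monoid and its singular ideal

Take $R=\mathbb Z$. The homology of a small category $\mathcal C$ is $\operatorname{Tor}^{\mathbb Z\mathcal C}(\mathbb Z,\mathbb Z)$, where $\mathbb Z$ is the constant module.

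Let $\mathcal C_n$ be the partition category on $0,\dots,n$ with floating components discarded. Then $\mathbb Z\mathcal C_n$ is $\Lambda_n$ at $\delta=1$. Every object is a retract of $n$, so $H_*(\mathcal C_n)=H_*(\mathcal P_n)$.

The group $\mathbb Z\otimes_{\mathcal C_n}F_T$ is $\mathbb Z$ for $|T|\le1$ and zero otherwise. So $\mathbb Z\otimes_{\mathcal C_n}K^n$ is the diagonal map $\mathrm{sgn}\to\mathbb Z^n\otimes\mathrm{sgn}$, in degrees $n$ and $n-1$. Hence
$$\mathbb Z\otimes^{\mathbb L}_{\mathcal C_n}B\simeq(V_n\otimes\mathrm{sgn})[n-1].\tag{3}$$

Let $\mathcal C_n^\bullet$ be the pointed version of $\mathcal C_n$. Its morphisms are the partitions of the two rows together with one extra point $*$, and composition identifies the two copies of $*$. The next lemma is a form of Martin's Morita equivalence for half-integer partition algebras [M].

**Lemma 6.1.** *The algebra $\mathbb Z\mathcal C_n^\bullet$ is Morita equivalent to $\Lambda_n$ at $\delta=0$, compatibly with the inclusions in $n$. The constant module corresponds to $L$, and the top quotient $\mathbb Z\mathfrak S_n$ corresponds to $B$.*

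*Proof.* Let $\nu_i$ be the identity of the object $a$ with strand $i$ joined to $*$. These are commuting idempotents. Put $f_a=\prod_i(1-\nu_i)$ and $f=\sum_af_a$. In the expansion
$$1_a=\sum_{T\subseteq[a]}\ \prod_{i\in T}\nu_i\prod_{i\notin T}(1-\nu_i),$$
the summand for $T$ factors through $f_{a-|T|}$. So $f$ is a full idempotent.

We have $f\alpha f=0$ unless $*$ is a singleton of $\alpha$. If it is a singleton, then $f\alpha f$ is $\alpha$ plus a combination of diagrams in which it is not. So the elements $f\alpha f$, for ordinary diagrams $\alpha$, form a basis of $f\mathbb Z\mathcal C_n^\bullet f$.

In $f\alpha f\beta f$, expand the middle idempotent as $\sum_T(-1)^{|T|}\prod_{i\in T}\nu_i$. A term vanishes if $T$ meets a non-floating component. The remaining sum is $f\alpha\beta f$ if there are no floating components, and zero otherwise. This is the product at $\delta=0$.

Finally, $f_a$ kills the constant module for $a\ge1$, and $f_n$ maps to 1 in $\mathbb Z\mathfrak S_n$. ∎

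**Proof of Theorem D.** By Lemma 6.1 and Proposition 4.2,
$$H_*(\mathcal C_n^\bullet)\cong\bigoplus_{k\le n}H_{*-2k}(\mathfrak S_k),\tag{4}$$
and the inclusion $\mathcal C^\bullet_{n-1}\subset\mathcal C^\bullet_n$ is split injective on homology. Lemma 2.2, and hence Lemma 2.3, also transfers to $\mathcal C_n^\bullet$.

*The monoid.* Define functors
$$\mathcal C^\bullet_{n-1}\xrightarrow{\ \phi\ }\mathcal C_n\xrightarrow{\ \psi\ }\mathcal C^\bullet_n.$$
The functor $\phi$ sends $a$ to $a+1$ and replaces $*$ by a new last strand in the same block. The functor $\psi$ adds $*$ as a singleton. Consider the diagrams $a\to a+1$ that are the identity on $[a]$ and join the last lower point to $*$. They form a natural transformation from the inclusion to $\psi\circ\phi$. Therefore $\phi_*$ is split injective.

To find its cokernel, consider the complex of left $\mathcal C_n$-modules
$$J(a)=\mathbb Z\mathcal C_n(a,\phi(-))\otimes^{\mathbb L}_{\mathcal C^\bullet_{n-1}}\mathbb Z.$$
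The map $\phi_*$ is obtained by applying $\mathbb Z\otimes^{\mathbb L}_{\mathcal C_n}-$ to the augmentation $J\to\mathbb Z$.

Renaming the last lower point as $*$ identifies $\mathcal C_n(a,\phi(b))$ with $\mathcal C_n^\bullet(a,b)$, naturally in $b$ and equivariantly for $\mathfrak S_a$. For $a<n$ this functor of $b$ is representable, so $J(a)\to\mathbb Z$ is a quasi-isomorphism. For $a=n$, Lemma 2.3(a), Lemma 6.1 and (1) show that its cone is
$$B\otimes^{\mathbb L}_{\mathcal C_n^\bullet}\mathbb Z\simeq\mathrm{sgn}[n].$$
So the cone of $J\to\mathbb Z$ is quasi-isomorphic to the $B$-module $\mathrm{sgn}$ in degree $n$. By (3), the cone of the chain map induced by $\phi$ is
$$(V_n\otimes\mathrm{sgn})[n-1]\otimes_B^{\mathbb L}\mathrm{sgn}[n].$$
Its homology is $H_{*-2n+1}(\mathfrak S_n;V_n)$. Together with (4) and split injectivity, this proves the first formula.

*The singular ideal.* Let $\mathcal C_n^\circ$ be $\mathcal C_n$ with the non-identity permutations of the object $n$ removed. Every object is still a retract of $n$, so $H_*(\mathcal C_n^\circ)=H_*(\mathrm{Sing}_n)$.

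The modules $\Lambda e$, $e\Lambda$ and $\Lambda e\Lambda$ are unchanged. So Lemma 2.3 applies, with top quotient $\mathbb Z$ in place of $B$. By part (a) and (3), each tensor factor in part (b) is quasi-isomorphic to $V_n[n-1]$. Thus $H_*(\mathcal C_n^\circ,\mathcal C_{n-1})$ is $V_n\otimes V_n\cong\mathbb Z^{(n-1)^2}$, concentrated in degree $2n-2$. This settles the case $i>2n-2$ and gives an exact sequence
$$0\to H_{2n-2}(\mathcal P_{n-1})\to H_{2n-2}(\mathrm{Sing}_n)\to\mathbb Z^{(n-1)^2}\to H_{2n-3}(\mathcal P_{n-1}).$$
The last group is finite, by the first formula. So the kernel of the last map is free of rank $(n-1)^2$, which settles $i=2n-2$.

Finally, Lemma 2.3(b) shows that $H_*(\mathcal C_n,\mathcal C_{n-1})$ vanishes below degree $2n-2$. In that degree the natural map to it from $H_{2n-2}(\mathcal C_n^\circ,\mathcal C_{n-1})$ is the surjection onto $\mathfrak S_n$-coinvariants. Hence $H_i(\mathcal C_n,\mathcal C_n^\circ)=0$ for $i\le2n-2$, which settles $i<2n-2$. ∎

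**Corollary 6.2.** *Let $n\ge2$ and let $G$ be an abelian group with trivial action. Every $G$-valued 2-cocycle on $\mathcal P_n$ or on $\mathrm{Sing}_n$ is cohomologous to $g^{\mathrm{fl}}$ for a unique $g\in G$. In particular, up to rescaling the diagram basis, the algebras $P_n(\delta)$ with $\delta\in R^\times$ are the only twisted monoid algebras of $\mathcal P_n$ with unit-valued twisting.*

*Proof.* By Theorem D, both semigroups have $H_1=0$ and $H_2=\mathbb Z$. It suffices to show that $\mathrm{fl}$ generates $H^2(-;\mathbb Z)=\mathbb Z$, that is, that it is not a coboundary modulo any prime.

Suppose $\mathrm{fl}(\alpha,\beta)\equiv\chi(\alpha)+\chi(\beta)-\chi(\alpha\beta)$ modulo a prime. Let $\varepsilon$ be the identity with its first strand cut, and put $\tau=\tau_{12}$. East's relations (R1), (R3) and (R8) in [E2] include $\varepsilon^2=\varepsilon$, $\tau^2=\tau$ and $\varepsilon\tau\varepsilon=\varepsilon$. Only the first produces a floating component. They give $\chi(\varepsilon)\equiv1$, $\chi(\tau)\equiv0$ and $\chi(\varepsilon)+\chi(\tau)\equiv0$, a contradiction. ∎
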